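\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\Bank}{\mathcal{B}}
\newcommand{\Legal}{\mathcal{Z}}

\begin{document}

\title{Tight Bounds for the Hierarchy of Sublinear Additive Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How well can the distances of an unweighted $n$-vertex graph be approximated in space about $n^{1+1/\kappa}$? Let $k=\lfloor\log_2\kappa\rfloor$. The emulators of Thorup and Zwick have additive error $O(kd^{1-1/k})$ at large distances $d$, and Abboud, Bodwin, and Pettie proved that every representation has error $\Omega(d^{1-1/k}/k)$. For $(1+\eps,\beta)$-spanners these results place $\beta$ between $\Omega(1/(k\eps))^{k-1}$ and $O(k/\eps)^{k-1}$. When $\eps$ is constant and $\kappa$ grows, the first bound is vacuous and the second is superpolynomial in $\kappa$.

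We remove the factor $k$ from both sides. For every integer $\kappa\ge4$ the optimal error at distance $d\ge6^k$ is
\[
\Theta(d^{1-1/k}),
\]
with absolute constants. For all $\eps$ below an absolute constant, the optimal additive term of $(1+\eps,\beta)$-spanners, emulators, and distance oracles is $\Theta(1/\eps)^{k-1}$, and the optimal hopbound of hopsets with stretch $1+\eps$ is $\Theta(1/\eps)^k$. Thus $\beta$ can be polynomial in $\kappa$, which answers a question of Elkin and Neiman, but it cannot be linear. At size $\tilde O(n)$ and fixed small $\eps$, the optimal $\beta$ is $(\log n)^{\Theta(\log(1/\eps))}$.

The lower bounds are unconditional. They come from a new graph in which many copies of a Behrend-type gadget run on staggered schedules and check one another through Reed--Solomon syndromes. The upper bounds come from a new analysis of the Thorup--Zwick emulator.
\end{abstract}

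\section{Introduction}

Let $G$ be an undirected, unweighted graph on $n$ vertices. A representation of $G$ has \emph{stretch function} $f$ if it reports every distance $d$ as a number between $d$ and $f(d)$. Stretch $(\alpha,\beta)$ means $f(d)=\alpha d+\beta$. We consider three kinds of representation.

\begin{description}
\item[Spanners.] The representation is a subgraph of $G$ and reports its own distances. Its size is its number of edges.
\item[Emulators.] Any weighted graph containing the vertices of $G$ may take the place of the subgraph. We assume that weights have $O(\log n)$ bits.
\item[Distance Oracles.] The representation is a bit string, read by a decoder whose running time is unrestricted. Its size is its length. Up to a logarithmic factor, a lower bound for oracles holds for the other two kinds as well.
\end{description}

We determine the best stretch at size $n^{1+1/\kappa}$ with constants that do not depend on $\kappa$. This matters for the sparsest representations, since near-linear size corresponds to $\kappa\approx\log n$. Throughout, logarithms are binary, and $O,\Omega,\Theta$ hide only absolute constants unless they carry a subscript.

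\subsection{Multiplicative and Additive Stretch}

Multiplicative stretch $2\kappa-1$ can be had with $O(n^{1+1/\kappa})$ edges~\cite{ADDJS}, which is optimal under the Girth Conjecture of Erd\H{o}s. Constant additive error can be had with $O(n^{4/3})$ edges~\cite{BKMP}. Abboud and Bodwin~\cite{AB} showed that it is impossible at any smaller exponent, so below $4/3$ the error has to grow with the distance.

\subsection{Sublinear Additive Stretch}

Elkin and Peleg~\cite{EP} constructed $(1+\eps,\beta)$-spanners with $O_{\eps,\kappa}(n^{1+1/\kappa})$ edges and $\beta=O(\eps^{-1}\log\kappa)^{\log\kappa}$. Thorup and Zwick~\cite{TZ06} gave an emulator with $O(kn^{1+\frac1{2^{k+1}-1}})$ edges and error $O(kd^{1-1/k}+3^k)$. It has stretch $(1+\eps,O(k/\eps)^{k-1})$ for all $\eps$ at once. Later work reduced the lower-order factors in the size~\cite{Pettie,ABP,EN19,HP} and nearly matched the emulator with a subgraph~\cite{TanZhang}. To our knowledge, $O(k/\eps)^{k-1}$ has remained the best additive term. Terms polynomial in $\kappa$ were known for larger multiplicative stretch, such as $3+\eps$~\cite{Pettie,BLP,EGN}.

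\subsection{Lower Bounds}

The closest work to ours is that of Abboud, Bodwin, and Pettie~\cite{ABP}. Their main theorem says that oracles of size $n^{1+\frac1{2^k-1}-\delta}$ must have error $c_kd^{1-1/k}$, where $c_k=\Theta(1/k)$, and hence $\beta=\Omega(1/(k\eps))^{k-1}$. This identifies the exponents of $d$ and $1/\eps$ for each fixed $k$, but leaves a gap of roughly $k^{2k}$ in $\beta$.

The survey of Elkin and Neiman~\cite{EN20} points out that this lower bound gives nothing for $\eps\ge1/\log\kappa$, and asks whether $\beta$ can be polynomial in $\kappa$. Chechik and Lifshitz~\cite{CL} recently noted that even $\beta=O_\eps(\kappa)$ had not been excluded.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
 & Error at distance $d$ & Additive term $\beta$ & Hopbound\\\hline
Upper bounds~\cite{EP,TZ06,HP,EN19} & $O(kd^{1-1/k})$ & $O(k/\eps)^{k-1}$ & $O(k/\eps)^k$\\
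Lower bounds~\cite{ABP} & $\Omega(d^{1-1/k}/k)$ & $\Omega(1/(k\eps))^{k-1}$ & $\Omega_k(1/\eps)^k$\\\hline
\textbf{New upper and lower bounds} & $\Theta(d^{1-1/k})$ & $\Theta(1/\eps)^{k-1}$ & $\Theta(1/\eps)^k$\\\hline
\end{tabular}
\caption{\label{fig:bounds}Bounds at size $n^{1+1/\kappa+o(1)}$, where $2^k\le\kappa\le2^{k+1}-1$ and $k\ge2$. The first column concerns emulators and oracles, and the second concerns spanners as well. The last row holds for all $d\ge6^k$ and $\eps\le2^{-24}$, as $n\to\infty$.}
\end{figure}

\subsection{New Results}

Figure~\ref{fig:bounds} compares our bounds with the earlier ones.

\paragraph{Distance Oracle Lower Bounds.}
Our main result, Theorem~\ref{thm:main}, makes the coefficient $c_k$ an absolute constant. For every $k\ge2$, oracles of size $n^{1+2^{-k}+o(1)}$ must have
\[
f(d)\ \ge\ d+2^{-23}d^{1-1/k}\qquad\text{for all }1\le d\le n^{o(1)}.
\]
At size $n^{1+\frac1{2^k-1}-\delta}$ and large $d$ we obtain the coefficient $\Omega(\delta^{2/k})$, which is constant even when $\delta$ is exponentially small in $k$. We have not optimized constants, so the gain over~\cite{ABP} is asymptotic in $k$.

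It follows that $\beta=\Omega(1/\eps)^{k-1}$ (Theorem~\ref{thm:beta}). For a small fixed $\eps$ this is $\Omega_\eps(\kappa^{\log(1/\eps)-O(1)})$, which rules out stretch $(1+\eps,O_\eps(\kappa))$.

\paragraph{Emulator and Spanner Upper Bounds.}
We show that the Thorup--Zwick emulator, unchanged, has error at most $768\,d^{1-1/k}$ for $d\ge6^k$ (Theorem~\ref{thm:upper}). It is therefore optimal up to an absolute constant factor in the error. We also obtain $(1+\eps,O(1/\eps)^{k-1})$-spanners with $O(k^3\eps^{-1}n^{1+\frac1{2^{k+1}-1}})$ edges. This answers the question of Elkin and Neiman affirmatively.

\paragraph{Hopsets.}
A \emph{$(\beta,\eps)$-hopset}~\cite{Cohen} for a weighted graph is a set of extra edges, each weighted by the distance between its ends, whose addition gives every pair a $(1+\eps)$-approximate shortest path with at most $\beta$ edges. We show that the optimal hopbound is $\Theta(1/\eps)^k$ (Theorem~\ref{thm:hopset}). For fixed small $\eps$ and size $\tilde O(n)$ it is $(\log n)^{\Theta(\log(1/\eps))}$. The upper bound of~\cite{HP,EN19} in this regime is $(\log n)^{O(\log\log\log n)}$.

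\subsection{Related Work}

Neiman and Shabat~\cite{NS} adapted the graphs of~\cite{ABP} to pairwise spanners. Reductions between hopsets and emulators appear in~\cite{KP,AFG}. For distances below $\kappa$, where the multiplicative stretch is necessarily large, see~\cite{BLP,CL}.

\subsection{Organization}

Section~\ref{sec:lower} builds the hard graphs and proves the oracle lower bounds. Section~\ref{sec:upper} analyzes the Thorup--Zwick emulator and can be read independently. Section~\ref{sec:hopsets} treats hopsets, and Section~\ref{sec:conclusion} lists open problems.

\section{The Lower Bound Construction}\label{sec:lower}

All our lower bounds come from graphs of the following kind.

\begin{definition}
An \emph{$(N,d,K)$-system} is a graph formed by $N$ edge-disjoint shortest paths of length $d$, with the following property. If a walk of length $d+\Delta$ joins the ends of one of these paths, then it omits at most $K\Delta$ edges of that path.
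\end{definition}

We want $K=O(d^{1/k})$ with $N$ close to $n^{1+\frac1{2^k-1}}$. As in~\cite{ABP}, there are $k$ levels, each about twice as wide and $\ell$ times as slow as the one below it. In that paper, every level is separated from the next by subdivided edges, which make backtracking expensive. No error accumulates on these edges, and each level spends about the same total length on them. This is where the factor $k$ is lost.

We instead split each level into many parallel \emph{channels}. A channel is \emph{idle} where it would have crossed a subdivided edge, and channels take turns being idle, so no length is wasted. The price is that idle periods are short, and a short backward move can corrupt a few channels. To contain the damage, the next level checks a few Reed--Solomon syndromes often and many syndromes rarely. A backward move of length $b$ then affects only $O(\ell b)$ layers.

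\paragraph{Parameters.}
A tuple of integers $(k,M,\ell,d)$ is \emph{admissible} if $k\ge2$, $M=2^I$ with $I\ge1$, $\ell$ is a positive multiple of $2M^2$, and $1\le d\le\ell^k/(2M^2)$. Fix such a tuple and a prime $q>\ell^k$, and put
\[
P=M^2,\qquad R=M(M+2),\qquad S=MR,\qquad g_j=\frac{\ell^j}{2P}\ \ (j\ge1),\qquad \mu=(2^k-1)\Big(1+\frac2M\Big)^k .
\]
Note that $P\le R$ and $S\le\ell^2<q$.

\subsection{Average-Free Sets}

We use the standard extension of Behrend's sets~\cite{Behrend} that also underlies~\cite{Alon,AB,ABP}.

\begin{lemma}\label{lem:behrend}
Let $L=\ell^k$. There is a set $\Lambda\subseteq\F_q$ of size $q^{1-O(\sqrt{\log L/\log q})}$ such that, for $m\le L$, the equation $\lambda_1+\dots+\lambda_m=m\lambda_0$ has only constant solutions in $\Lambda$. The same holds for every translate of $\Lambda$.
\end{lemma}

\begin{proof}
Let $D=\lfloor\sqrt{\log q/\log L}\rfloor$ and $b=\lfloor q^{1/D}/L\rfloor\ge1$. Some sphere centered at the origin contains at least $b^{D-2}/D\ge q/((2L)^Dq^{2/D}D)$ points of $\{0,\dots,b-1\}^D$. Read these points as integers in base $Lb$. A sum of at most $L$ of them has no carries and is less than $q$. A solution in $\F_q$ is therefore a solution in vectors, and strict convexity forces it to be constant. The equation is invariant under translation.
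\end{proof}

\subsection{Channels and Banks}

A \emph{channel} $c$ is a pair of variables $a_c,x_c\in\F_q$. Channels are grouped into \emph{banks}. For $0\le j\le k-1$, level $j$ consists of
\[
b_j=PM^{k-1-j}(2M+4)^j
\]
banks. Each bank is given a \emph{phase} in $\{0,\dots,P-1\}$, with $b_j/P$ banks of each phase on level $j$.

A bank on level $0$ consists of $S$ channels. A bank on level $j\ge1$ has one \emph{regular} channel of each \emph{type} $(\rho,\varphi)\in\{1,\dots,M\}\times\{0,\dots,P-1\}$. We call $\rho$ the \emph{rank}. Let $w_\rho=4^{\lceil\log\rho\rceil}$, which is at least $\rho^2$ and divides $P$. Split the regular channels of rank $\rho$ into $P/w_\rho$ \emph{blocks}, each with $w_\rho$ consecutive values of $\varphi$, and add one \emph{spare} channel to every block. The number of blocks in the bank is
\[
\sum_{\rho=1}^M\frac P{w_\rho}=P\Big(1+\sum_{i=1}^I\frac{2^{i-1}}{4^i}\Big)<\frac{3P}2 .
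\]
Hence every bank has at most $(M+2)P=S$ channels.

\paragraph{The Schedule.}
For $j\ge1$ and $m\in\Z$, \emph{slot} $m$ of level $j$ is the set of integer times in $[mg_j,(m+1)g_j)$. A spare channel is \emph{idle} during the odd slots of its level. A regular channel of type $(\rho,\varphi)$ is idle during the slots $m\equiv2\varphi\pmod{2w_\rho}$. So at any time, exactly one channel of each block is idle. Channels on level $0$ are never idle.

Each channel has a \emph{clock} $\sigma_c:\Z\to\Z$ with $\sigma_c(0)=0$. On level $0$ it is $\sigma_c(t)=t$. A channel $c$ on level $j\ge1$ is idle in one out of every $\tau_c$ slots, where $\tau_c$ divides $2P$, and we set
\[
\sigma_c(t+1)-\sigma_c(t)=\begin{cases}\tau_c&\text{if $c$ is idle at time $t$,}\\0&\text{otherwise.}\end{cases}
\]
This clock advances by $\tau_cg_j$ in each period of length $\tau_cg_j$, and $\tau_cg_j$ divides $g_{j+1}$. Therefore, on every level $j\ge0$,
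\begin{equation}\label{eq:clock}
\sigma_c(t)=t\qquad\text{whenever $g_{j+1}$ divides $t$.}
\end{equation}

\paragraph{The Checks.}
Let $\Bank$ be a bank of phase $\varphi$ on a level $j\le k-2$. Assign distinct nonzero elements $\omega_c\in\F_q$ to its channels. For each $0\le r<S$, the two linear forms
\[
\sum_{c\in\Bank}\omega_c^{\,r}a_c\qquad\text{and}\qquad\sum_{c\in\Bank}\omega_c^{\,r}x_c
\]
are \emph{checks} of type $(\lfloor r/R\rfloor+1,\varphi)$. Level $j$ has $2Rb_j/P=b_{j+1}$ checks of each type. We can therefore fix a type-preserving bijection between the checks of level $j$ and the regular channels of level $j+1$.

A \emph{configuration} is an assignment $z$ to all the variables such that, for every regular channel $c$,
\begin{equation}\label{eq:check}
a_c-a_{c'}=\text{the check matched to $c$},\qquad\text{where $c'$ is the spare in the block of $c$.}
\end{equation}
The configurations form a vector space. Let $h=b_0S$ be the number of channels on level $0$, and let $T$ be the total number of channels plus the total number of blocks. We may freely choose every $x_c$, and the $a_c$ of all spare and level-$0$ channels. The other variables are then determined by~\eqref{eq:check}, one level at a time. Hence there are $q^{T+h}$ configurations. Moreover,
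\begin{equation}\label{eq:T}
T\le\sum_{j=0}^{k-1}b_j(M+3)P\le h\Big(1+\frac1M\Big)\sum_{j=0}^{k-1}2^j\Big(1+\frac2M\Big)^j\le\mu h\le M^{2k}M^{k+5}\le M^{6k}.
\end{equation}

\subsection{The Graph}

The \emph{signature} $\Phi_t(z)\in\F_q^T$ of a configuration $z$ at time $t$ lists
\begin{itemize}
\item for every channel $c$, the value $x_c+\sigma_c(t)a_c$, and
\item for every block, the value $a_c$ of the channel that is idle at time $t$.
\end{itemize}
The map $\Phi_t$ is linear.

\begin{lemma}\label{lem:decode}
A configuration $z$ is determined by $\Phi_t(z)$ and its values $a_c$ on level $0$. In particular, it is determined by $\Phi_{t-1}(z)$ and $\Phi_t(z)$.
\end{lemma}

\begin{proof}
Once $a_c$ is known, the signature gives $x_c$. Once level $j$ is known, \eqref{eq:check} gives all differences between the values $a_c$ within any block of level $j+1$. The signature gives one of these values, and hence all of them. For the second claim, subtracting the two signatures yields $a_c$ on level $0$.
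\end{proof}

Choose a translate $\Lambda_c$ of $\Lambda$ for each channel, and call $z$ \emph{legal} if $a_c\in\Lambda_c$ for all $c$. With independent uniformly random translates, each configuration is legal with probability at least $(|\Lambda|/q)^T$. Fix translates for which the set $\Legal$ of legal configurations satisfies
\begin{equation}\label{eq:legal}
|\Legal|\ge q^{T+h}(|\Lambda|/q)^T.
\end{equation}

The graph $G$ has vertex set $\{0,\dots,d\}\times\F_q^T$, where the first coordinate is the \emph{layer}. It is the union of the paths
\[
\Pi_z=\big((0,\Phi_0(z)),(1,\Phi_1(z)),\dots,(d,\Phi_d(z))\big),\qquad z\in\Legal.
\]
These are shortest paths, since edges join consecutive layers. By Lemma~\ref{lem:decode} they are edge-disjoint, so we may \emph{label} each edge of $\Pi_z$ with $z$.

\subsection{Analysis of a Detour}

Fix $z\in\Legal$ and a walk $W$ of length $d+\Delta$ from the first vertex of $\Pi_z$ to the last. A time $t\in[1,d]$ is \emph{dirty} if $W$ ever moves from layer $t$ back to layer $t-1$. All other integers are \emph{clean}. There are at most $\Delta/2$ dirty times.

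For $t\in[1,d]$, let $\bar z(t)$ be the signed sum of the labels of all moves of $W$ between layers $t-1$ and $t$, with forward moves counted positively and backward moves negatively. For other integers $t$, let $\bar z(t)=z$. Every $\bar z(t)$ is a configuration. At a clean time $t\in[1,d]$ the sum has a single term, so $\bar z(t)$ is legal whenever $t$ is clean.

Let $\alpha_c(t)$ and $\chi_c(t)$ be the $a_c$- and $x_c$-coordinates of the configuration $\bar z(t)-z$. The \emph{drift} of channel $c$ is
\[
y_c(t)=\chi_c(t)+\sigma_c(t)\alpha_c(t).
\]

\begin{lemma}\label{lem:flow}
For every channel $c$ and every $t\in\Z$,
\[
y_c(t+1)-y_c(t)=\big(\sigma_c(t+1)-\sigma_c(t)\big)\,\alpha_c(t+1).
\]
If $c$ is idle at time $t$, then also $\alpha_c(t+1)=\alpha_c(t)$.
\end{lemma}

\begin{proof}
Both claims follow by comparing coordinates in the identity $\Phi_t(\bar z(t))=\Phi_t(\bar z(t+1))$, which is trivial unless $0\le t\le d$. Extend $W$ by a move labeled $z$ from layer $-1$ into its first vertex, and by a move labeled $z$ from its last vertex into layer $d+1$. At each visit to a vertex $(t,v)$, the map $\Phi_t$ sends both the arriving label and the departing label to $v$. Summed over all visits to layer $t$, the arriving labels minus the departing labels equal $\bar z(t)-\bar z(t+1)$. This vector is therefore in the kernel of $\Phi_t$.
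\end{proof}

A slot is \emph{dirty} if all of its times are dirty. A channel $c$ is \emph{settled} at time $t$ if $y_c(t)=0$ and, in case $c$ is idle at $t$, also $\alpha_c(t)=\alpha_c(t+1)=0$.

\begin{lemma}\label{lem:channel}
Let $c$ be a channel on level $j\ge1$, and let $t^-<t^+$ be multiples of $g_j$ with $y_c(t^-)=y_c(t^+)=0$. If $c$ is not idle in any dirty slot within $[t^-,t^+)$, then $c$ is settled throughout $[t^-,t^+)$.
\end{lemma}

\begin{proof}
Let $J$ range over the slots within $[t^-,t^+)$ in which $c$ is idle. By Lemma~\ref{lem:flow}, $\alpha_c$ takes a single value $\alpha_J$ on $J$ and at the time just after $J$, and
\[
0=y_c(t^+)-y_c(t^-)=\tau_cg_j\sum_J\alpha_J .
\]
Since $\tau_cg_j\le\ell^j<q$, the sum is zero. Each $J$ contains a clean time, so $a_c(z)+\alpha_J\in\Lambda_c$. At most $d$ slots meet $[1,d]$, and the others have $\alpha_J=0$. Lemma~\ref{lem:behrend} now gives $\alpha_J=0$ for all $J$. By Lemma~\ref{lem:flow}, the drift stays zero.
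\end{proof}

\begin{definition}
A time $t^*\in[1,d]$ is \emph{calm} if, for every integer $r\ge0$, the interval $[t^*-r,t^*+r]$ contains at most $r/(128\ell)$ dirty times.
\end{definition}

The next lemma is the Hardy--Littlewood maximal inequality on the line.

\begin{lemma}\label{lem:calm}
At most $256\ell\Delta$ times in $[1,d]$ are not calm.
\end{lemma}

\begin{proof}
Each such time lies in an interval of some radius $r$ that has $D>r/(128\ell)$ dirty times. This interval contains $2r+1<256\ell D$ integers. Take a minimal subfamily of these intervals with the same union. It covers no point more than twice, so the union contains at most $2\cdot256\ell\cdot\Delta/2$ integers.
\end{proof}

The following lemma is the heart of the proof. It closes in on a calm time level by level, and within each level it passes from the rare checks to the frequent ones.

\begin{lemma}\label{lem:zoom}
Let $t^*$ be calm. For $0\le j\le k-1$, every channel on level $j$ is settled throughout $[t^*-2g_{j+1},\,t^*+2g_{j+1}]$. Moreover, $\alpha_c(t^*)=0$ for every channel $c$ on level $0$.
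\end{lemma}

\begin{proof}
We use downward induction on $j$.

\paragraph{The Top Level.}
Calmness with $r=d$ shows that the total number of dirty times is at most $d/(128\ell)<g_{k-1}$. So no slot of level $k-1$ is dirty. All drifts vanish outside $[1,d]$, and Lemma~\ref{lem:channel} shows that the channels on level $k-1$ are settled at all times.

\paragraph{Checkpoints.}
Now let $j\le k-2$, assume the claim for level $j+1$, and write $g=g_{j+1}$. Fix a bank $\Bank$ of phase $\varphi$ on level $j$. For $0\le i\le I$, an \emph{$i$-checkpoint} is a time $mg$ with $m\equiv2\varphi\pmod{2\cdot4^i}$. Let $t_i^-$ be the last $i$-checkpoint that is at most $t^*-2g$, and let $t_i^+$ be the first that exceeds $t^*+2g$. The intervals $[t_i^-,t_i^+]$ are nested and grow with $i$, and
\begin{equation}\label{eq:radius}
|t_i^\pm-t^*|\le(2+2\cdot4^i)g\le4^{i+1}g .
\end{equation}

Let $t=mg$ be one of $t_i^\pm$. Since $(2+2P)g+1\le2\ell g=2g_{j+2}$, all channels on level $j+1$ are settled at times $t-1$ and $t$. Consider a check of $\Bank$ with exponent $r<2^iR$. Its rank $\rho$ is at most $2^i$, so $w_\rho$ divides $4^i$, and the channel $c$ matched to it is idle at time $t$. As $m$ is even, the spare $c'$ in the block of $c$ is idle at time $t-1$. Hence $\alpha_c(t)=\alpha_{c'}(t)=0$, and by~\eqref{eq:check} the check vanishes on $\bar z(t)-z$. By~\eqref{eq:clock}, all clocks of $\Bank$ show $t$. Combining the two checks with exponent $r$ gives
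\[
\sum_{c\in\Bank}\omega_c^{\,r}\,y_c(t)=0\qquad\text{for all }0\le r<2^iR .
\]
Any $2^iR$ or fewer columns of this Vandermonde system are linearly independent. Thus, for $t\in\{t_i^-,t_i^+\}$,
\begin{equation}\label{eq:sparse}
\text{if at most $2^iR$ channels of $\Bank$ have nonzero drift at $t$, then none has.}
\end{equation}
Since $|\Bank|\le S=2^IR$, all drifts in $\Bank$ vanish at $t_I^-$ and $t_I^+$.

\paragraph{The Case $j\ge1$.}
Suppose that $0\le i<I$ and that all drifts in $\Bank$ vanish at $t_{i+1}^\pm$. We show that they vanish at $t_i^\pm$. By calmness and~\eqref{eq:radius}, the number of dirty level-$j$ slots within $[t_{i+1}^-,t_{i+1}^+)$ is at most
\[
B=\frac{4^{i+2}g}{128\,\ell\,g_j}=\frac{4^i}8 .
\]
Call a channel of $\Bank$ \emph{broken} if it is idle in one of these slots. The blocks of rank $\rho$ contain at most $2P$ channels in all, and at most $P/\rho^2$ of them are idle in any one slot. So the number of broken channels is at most
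\[
\sum_{\rho=1}^M\min\Big\{2P,\frac{BP}{\rho^2}\Big\}\le P\int_0^\infty\min\Big\{2,\frac B{u^2}\Big\}\,du=2P\sqrt{2B}=2^iP\le2^iR .
\]
By Lemma~\ref{lem:channel}, every other channel of $\Bank$ has zero drift throughout $[t_{i+1}^-,t_{i+1}^+]$. Now~\eqref{eq:sparse} shows that all drifts in $\Bank$ vanish at $t_i^\pm$.

Repeating this step, we find that they vanish at $t_0^\pm$. The interval $[t_0^-,t_0^+]$ has at most $4g/(128\ell)<g_j$ dirty times, so it contains no dirty slot of level $j$. By Lemma~\ref{lem:channel}, every channel of $\Bank$ is settled throughout $[t_0^-,t_0^+)\supseteq[t^*-2g,t^*+2g]$.

\paragraph{The Case $j=0$.}
Here~\eqref{eq:radius} gives $|t_I^\pm-t^*|\le4Pg_1=2\ell$, so by calmness every time in $[t_I^-,t_I^+]$ is clean. For $c\in\Bank$, Lemma~\ref{lem:flow} gives
\[
0=y_c(t_I^+)-y_c(t_I^-)=\sum_{t_I^-<t\le t_I^+}\alpha_c(t).
\]
Every term satisfies $a_c(z)+\alpha_c(t)\in\Lambda_c$, and at most $d$ terms are nonzero. By Lemma~\ref{lem:behrend} they are all zero. Hence $\alpha_c(t^*)=0$, and the drift of $c$ vanishes on the whole interval.
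\end{proof}

\begin{theorem}\label{thm:system}
Let $(k,M,\ell,d)$ be admissible, and suppose that $\gamma=\sqrt{M^{6k}k\log\ell/\log n}$ is at most $1/2$. Then there is an $(N,d,256\ell)$-system on $n$ vertices with $N\ge n^{1+1/\mu-O(\gamma)}$.
\end{theorem}

\begin{proof}
Let $t^*$ be calm. By Lemma~\ref{lem:zoom}, the configuration $\bar z(t^*)-z$ has signature zero at time $t^*$, and its values $a_c$ on level $0$ are zero. So $\bar z(t^*)=z$ by Lemma~\ref{lem:decode}. A calm time is clean (take $r=0$), so $W$ makes exactly one move between layers $t^*-1$ and $t^*$, and this move uses the edge of $\Pi_z$. By Lemma~\ref{lem:calm}, $G$ is a $(|\Legal|,d,256\ell)$-system.

It remains to choose $q$. Let $X=(n/(d+1))^{1/T}$. By~\eqref{eq:T}, $Tk\log\ell\le\gamma^2\log n$, so both $T$ and $\log(d+1)$ are at most $\gamma^2\log n$. Hence $(X/2)^T\ge n^{1-2\gamma^2}$ and
\[
\log(X/2)\ge\frac{\log n}{2T}\ge\frac{k\log\ell}{2\gamma^2}.
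\]
Take a prime $q\in[X/2,X]$. Then $q>\ell^k$ and $|\Lambda|\ge q^{1-O(\gamma)}$. From~\eqref{eq:T} and~\eqref{eq:legal} we get $|\Legal|\ge(q^T)^{1+1/\mu-O(\gamma)}\ge n^{1+1/\mu-O(\gamma)}$. The graph has $(d+1)q^T\le n$ vertices, and we pad it with isolated ones.
\end{proof}

\subsection{Consequences for Compression}

We first choose parameters that work at every distance, including those where $d^{1/k}$ is a constant.

\begin{lemma}\label{lem:params}
For every $k\ge2$ there is an $\eta>0$ such that, if $1\le d\le n^{o(1)}$ and $n$ is large, there is an $(N,d,2^{23}d^{1/k})$-system on $n$ vertices with $N\ge n^{1+2^{-k}+\eta}$.
\end{lemma}

\begin{proof}
Let $m$ be the least integer with $\ell=2\cdot4^m\ge2^{13}d^{1/k}$. Then $m\ge6$ and $256\ell\le2^{23}d^{1/k}$. We find an admissible tuple $(k',M,\ell,d)$ with $k'\le k$ and $M\le2\cdot4^k$ whose value of $\mu$ is less than $2^k$. Only finitely many pairs $(k',M)$ occur for a given $k$, and $\gamma=o(1)$, so the lemma will follow from Theorem~\ref{thm:system}.

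If $m>2k$, take $k'=k$ and $M=2\cdot4^k$. Then $2M^2=2^{4k+3}$ divides $\ell$, and $\ell^k\ge2^{13k}d\ge2M^2d$. Also
\[
\mu=(2^k-1)(1+4^{-k})^k\le\frac{2^k-1}{1-k4^{-k}}<2^k .
\]

If $m\le2k$, then $k\ge3$. Take $M=2^m\ge64$ and $k'=\lfloor k/(1+3/M)\rfloor\ge2$. Then $\ell=2M^2$, and $\mu<2^{k'(1+3/M)}\le2^k$. We have $\ell^2\le2^{8k+2}\le2^{9k}$, and $\ell^{3k/M}\le2^k$ because $3(2m+1)\le2^m$. Therefore
\[
\frac{\ell^{k'}}{2M^2}=\ell^{k'-1}\ge\ell^{\,k-2-3k/M}\ge2^{-10k}\ell^k\ge d.\qedhere
\]
\end{proof}

The passage to oracles is the usual counting argument~\cite{ADDJS,Matousek,AB,ABP}.

\begin{lemma}\label{lem:count}
If there is an $(N,d,K)$-system on $n$ vertices, then every oracle that uses fewer than $N$ bits on all $n$-vertex graphs has $f(d)\ge d+d/K$.
\end{lemma}

\begin{proof}
Each of the $2^N$ subsets of the paths defines a graph, and two of these graphs receive the same string. Some path belongs to one of the two and is edge-disjoint from the other. Its ends are at distance $d$ in the first graph and at distance at least $d+d/K$ in the second. The common estimate is at most $f(d)$ and at least $d+d/K$.
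\end{proof}

\begin{theorem}[Sublinear Additive Lower Bounds]\label{thm:main}
Fix $k\ge2$. Consider a distance oracle for $n$-vertex graphs with stretch function $f$, where $n$ is large, and let $1\le d\le n^{o(1)}$.
\begin{enumerate}
\item If its size is at most $n^{1+2^{-k}+o(1)}$, then $f(d)\ge d+2^{-23}d^{1-1/k}$.
\item If its size is at most $n^{1+\frac1{2^k-1}-\delta+o(1)}$ for a fixed $\delta\in(0,1)$, and $d\ge(32/\delta^2)^{k-1}$, then $f(d)\ge d+2^{-12}\delta^{2/k}d^{1-1/k}$.
\end{enumerate}
The same bounds hold for spanners and emulators.
\end{theorem}

\begin{proof}
Part 1 follows from Lemmas~\ref{lem:params} and~\ref{lem:count}.

For Part 2, let $M$ be the power of two in $[2/\delta,4/\delta)$, and let $\ell$ be the least multiple of $2M^2$ with $\ell^k\ge2M^2d$. The assumption on $d$ gives $(2M^2d)^{1/k}\ge2M^2$, so $\ell\le2(2M^2d)^{1/k}\le16(d/\delta^2)^{1/k}$. Since $k/(2^k-1)\le2/3$,
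\[
\frac1\mu\ge\frac{1-2k/M}{2^k-1}\ge\frac1{2^k-1}-\frac{2\delta}3 .
\]
Now apply Theorem~\ref{thm:system}, in which $\gamma=o(1)$, and Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}[$(1+\eps,\beta)$ Lower Bounds]\label{thm:beta}
Fix $0<\eps\le2^{-24}$, and consider spanners, emulators, or oracles with stretch $(1+\eps,\beta)$ for all $n$-vertex graphs, where $n$ is large.
\begin{enumerate}
\item For every fixed $k\ge2$, size $n^{1+2^{-k}+o(1)}$ requires $\beta\ge2^{-24}\lfloor2^{-24}/\eps\rfloor^{k-1}=\Omega(1/\eps)^{k-1}$.
\item Size $\tilde O(n)$ requires $\beta\ge(\log n)^{\Omega(\log(1/\eps))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Part 1, let $\lambda=\lfloor2^{-24}/\eps\rfloor$ and $d=\lambda^k$. Theorem~\ref{thm:main} gives $\beta\ge2^{-23}\lambda^{k-1}-\eps\lambda^k\ge2^{-24}\lambda^{k-1}$.

For Part 2, apply Theorem~\ref{thm:system} with
\begin{equation}\label{eq:linear}
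k=\lfloor\tfrac1{12}\log\log n\rfloor,\qquad M=2,\qquad\ell=8\lfloor2^{-12}/\eps\rfloor,\qquad d=\ell^k/8 .
\end{equation}
Here $1/\mu\ge4^{-k}\ge(\log n)^{-1/6}$ and $\gamma\le(\log n)^{-1/4+o(1)}$, so $N\ge n\cdot2^{\Omega((\log n)^{5/6})}$. As $\eps\le1/(512\ell)$, Lemma~\ref{lem:count} gives $\beta\ge d/(512\ell)=\Omega(\ell^{k-1})$.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

The usual analysis of the Thorup--Zwick emulator cuts a path into pieces of one fixed length per level, and pays the same relative error on each of the $k$ levels. We instead peel pieces off the two ends of the path and let their length depend on how much of the path remains. The error bound then passes from one level to the next with no loss in its coefficient.

\subsection{The Emulator}

For use in Section~\ref{sec:hopsets}, we allow $G=(V,E)$ to have positive edge weights. Following~\cite{TZ06}, sample sets $V=V_0\supseteq V_1\supseteq\dots\supseteq V_k$, promoting each vertex of $V_j$ independently with probability $q_{j+1}/q_j$, and let $V_{k+1}=\emptyset$. Let $r_j(u)=\dist(u,V_j)$, which may be infinite. When it is finite, let $p_j(u)$ be the root of $u$ in a fixed shortest path forest grown from $V_j$. The emulator $H$ contains
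\begin{itemize}
\item all \emph{pivot edges} $(u,p_j(u))$, and
\item for $0\le j\le k$, a \emph{level-$j$ edge} $(u,v)$ whenever $u,v\in V_j$ and $0<\dist(u,v)<r_{j+1}(u)$.
\end{itemize}
Every edge is weighted by the distance between its ends.

Let $\nu=1/(2^{k+1}-1)$ and $q_j=n^{-(2^j-1)\nu}\Gamma^{-j}$, for a parameter $\Gamma\ge1$. For $j<k$, scanning $V_j$ in order of distance from $u$ reaches a promoted vertex after at most $q_j/q_{j+1}$ steps in expectation. So the expected number of level-$j$ edges is at most
\begin{equation}\label{eq:size}
nq_j^2/q_{j+1}=n^{1+\nu}\,\Gamma^{1-j}.
\end{equation}
The right side also bounds the expected number of level-$k$ edges, which is at most $(nq_k)^2$.

To obtain spanners we discard long edges, as in~\cite[Section 3]{ABP}. For $6\le\lambda\le\infty$, let $D_0=4$ and $D_j=(\lambda k^2/j^2)^j$ for $1\le j\le k$. Let $H_\lambda$ be $H$ without its level-$j$ edges of weight more than $3D_j$, so that $H_\infty=H$. Since $(j/(j-1))^{j-1}\ge2$ for $j\ge2$, we have
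\begin{equation}\label{eq:D}
D_j\ge6^j,\qquad\text{and}\qquad 4d^{1-1/j}\le D_{j-1}\ \text{ whenever }j\ge1\text{ and }d\le D_j .
\end{equation}

\subsection{Stretch Analysis}

The analysis holds for every outcome of the sampling. Fix a shortest path and lay it out isometrically on the real line, starting at $0$. A \emph{segment} is a closed interval $J$ with integer endpoints and length $|J|\ge1$. Let $r_j(J)$ be the minimum of $r_j$ over the path vertices in $J$, or $\infty$ if there are none.

A \emph{jump} across $J$ is a walk of at most three edges of $H_\lambda$ from the first vertex in $J$ to the last. Its \emph{error} is its length minus the distance between its ends. A segment with no vertices has an empty jump of error $0$. Let $\err(J)$ be the least total error obtainable by cutting $J$ into segments and jumping across each one. By definition, $\err$ is subadditive when a segment is cut in two.

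Consecutive nonempty jumps either share an endpoint or are joined by one edge of the path. So the first and last vertices in $J$ are joined in $G\cup H_\lambda$ by a walk with at most $4|J|$ edges and error $\err(J)$. If $G$ is unweighted, then every cut point on the path is a vertex, and this walk lies in $H_\lambda$.

\begin{definition}
For an integer $d\ge1$, let $E_j(d)$ be the supremum of $\err(J)$ over all segments with $|J|\le d$ and $r_{j+1}(J)>3d$.
\end{definition}

For $d\le D_0$ we have $E_0(d)=0$, because one level-$0$ edge crosses such a segment. For $j=k$ the condition on $r_{j+1}$ always holds.

\begin{lemma}\label{lem:peel}
Let $1\le j\le k$, and let $s,d$ be positive integers with $6s\le d\le D_j$. If $|J|\le d$ and $r_{j+1}(J)>3d$, then either $\err(J)\le16s$, or $J$ has a prefix or suffix $J'$ of length $\min\{s,|J|\}$ with $\err(J')\le E_{j-1}(s)$.
\end{lemma}

\begin{proof}
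We may assume that $J$ contains a vertex. Let $u$ and $v$ be its first and last vertices. If $r_j(u)>4s$, then the prefix $J'$ has $r_j(J')>3s$, since all its vertices are within distance $s$ of $u$. The case $r_j(v)>4s$ is symmetric. Otherwise,
\[
\dist(p_j(u),p_j(v))\le\dist(u,v)+8s\le3d-4s<r_{j+1}(p_j(u)).
\]
So the two pivots coincide or are adjacent in $H_\lambda$, and the jump $u,p_j(u),p_j(v),v$ has error at most $16s$.
\end{proof}

Pieces of a fixed length give constant multiplicative stretch. The next lemma is essentially the analysis of~\cite{TZ06,ABP} with branching factor $6$.

\begin{lemma}\label{lem:coarse}
For $0\le j\le k$ we have $E_j(6^j)\le16\cdot6^j$.
\end{lemma}

\begin{proof}
We use induction on $j$. Apply Lemma~\ref{lem:peel} repeatedly, with $d=6^j$ and $s=6^{j-1}$, to what remains of the segment. Each application costs at most $16s$, and either finishes the segment or shortens it by $s$. At most six applications are needed.
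\end{proof}

\begin{lemma}\label{lem:fine}
For $1\le j\le k$ and $6^j\le d\le D_j$ we have $E_j(d)\le768\,d^{1-1/j}$.
\end{lemma}

\begin{proof}
We use induction on $j$, and for each $j$ induction on $d$. If $d\le24^j$, cut the segment into at most $2d/6^j$ pieces of length at most $6^j$. Lemma~\ref{lem:coarse} gives $E_j(d)\le32d\le768\,d^{1-1/j}$.

If $d>24^j$, let $s=\lceil3d^{1-1/j}\rceil\le4d^{1-1/j}\le d/6$. Then $d-s\ge6^j$, and $6^{j-1}\le s\le D_{j-1}$ by~\eqref{eq:D}. One application of Lemma~\ref{lem:peel} gives
\[
E_j(d)\le\max\{16s,\ E_{j-1}(s)+E_j(d-s)\}.
\]
The first term is at most $64d^{1-1/j}$. For the second, we claim that
\[
E_{j-1}(s)\le768\,s\,(1-1/j)\,d^{-1/j}.
\]
If $j=1$, both sides are zero. If $j\ge2$, the inductive hypothesis gives
\[
E_{j-1}(s)\le768\,s\cdot s^{-1/(j-1)}\le768\,s\cdot3^{-1/(j-1)}d^{-1/j},
\]
and $3^{-1/(j-1)}\le1-1/j$ because $(1+\frac1{j-1})^{j-1}<3$. This proves the claim. On the other hand, induction on $d$ and concavity give
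\[
E_j(d-s)\le768(d-s)^{1-1/j}\le768\,d^{1-1/j}-768\,s\,(1-1/j)\,d^{-1/j}.
\]
Adding the two bounds completes the proof.
\end{proof}

\begin{theorem}[Emulator and Spanner Upper Bounds]\label{thm:upper}
Let $k\ge2$ and let $G$ be an unweighted graph on $n$ vertices.
\begin{enumerate}
\item $G$ has an emulator with $O(kn^{1+\frac1{2^{k+1}-1}})$ edges whose error at distance $d$ is at most $768\,d^{1-1/k}$ if $d\ge6^k$, and at most $16\cdot6^k$ otherwise. It has stretch $(1+\eps,\,768(768/\eps)^{k-1})$ for all $\eps\in(0,1]$ simultaneously.
\item For each $\eps\in(0,1]$, $G$ has a $(1+\eps,\,768\lceil768/\eps\rceil^{k-1})$-spanner with $O(k^3\eps^{-1}n^{1+\frac1{2^{k+1}-1}})$ edges.
\end{enumerate}
\end{theorem}

\begin{proof}
For Part 1, take $\Gamma=1$ and $\lambda=\infty$. The size follows from~\eqref{eq:size}, and the error from Lemmas~\ref{lem:coarse} and~\ref{lem:fine} with $j=k$. The error is at most $\eps d$ when $d\ge(768/\eps)^k$, and at most $768(768/\eps)^{k-1}$ otherwise.

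For Part 2, take $\lambda=\lceil768/\eps\rceil$ and $\Gamma=\lambda k^2$. Replace the pivot edges of $H_\lambda$ by the $k$ shortest path forests, and every other edge by a shortest path. A level-$j$ edge contributes at most $3D_j\le12\Gamma^j$ edges, so by~\eqref{eq:size} the expected total is $O(k\Gamma n^{1+\nu})$. Cut any shortest path into pieces of length $D_k=\lambda^k$ and at most one shorter piece. Each piece has error at most $E_k(\lambda^k)\le768\lambda^{k-1}\le\eps\lambda^k$, which gives the claimed stretch.
\end{proof}

For fixed $\eps\le1/2$, the choice $k=\lceil\log\log n\rceil$ gives size $\tilde O(n)$ and $\beta=(\log n)^{O(\log(1/\eps))}$. This matches Part 2 of Theorem~\ref{thm:beta}.

\section{Tight Bounds for Hopsets}\label{sec:hopsets}

Huang and Pettie~\cite{HP} and Elkin and Neiman~\cite{EN19} discovered that the Thorup--Zwick emulator is also a hopset, and our upper bound uses it in the same way. For the lower bound we follow~\cite{ABP} in looking for a path that no hopset edge helps.

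\begin{lemma}\label{lem:hop}
Let $G$ be an $(N,d,K)$-system with $K\ge1$, and let $\eps\le1/(2K)$. Every $(\beta,\eps)$-hopset for $G$ with fewer than $N/(2d)$ edges has $\beta\ge d/2$.
\end{lemma}

\begin{proof}
For each hopset edge of weight at most $2d$, fix a shortest path in $G$ between its ends, called its \emph{expansion}. The expansions have fewer than $N$ edges in all, so some path $\Pi$ of the system shares no edge with any of them. Take a path between the ends of $\Pi$ with at most $\beta$ hops and length at most $(1+\eps)d$, and expand its hopset edges. The resulting walk omits at most $K\eps d\le d/2$ edges of $\Pi$. Each of the other edges of $\Pi$ was a hop by itself.
\end{proof}

\begin{theorem}[Hopset Bounds]\label{thm:hopset}
Let $k\ge2$.
\begin{enumerate}
\item Every weighted graph on $n$ vertices has a set of $O(kn^{1+\frac1{2^{k+1}-1}})$ edges that is a $(4\lceil768/\eps\rceil^k,\eps)$-hopset for all $\eps\in(0,1]$ simultaneously.
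\item For fixed $k$, fixed $\eps\le2^{-24}$, and large $n$, hopsets of size $n^{1+2^{-k}+o(1)}$ require $\beta\ge\frac12\lfloor2^{-24}/\eps\rfloor^k$, even on unweighted graphs.
\item For fixed $\eps\le2^{-24}$, the optimal hopbound at size $\tilde O(n)$ is $(\log n)^{\Theta(\log(1/\eps))}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For Part 1, use $H=H_\infty$ with $\Gamma=1$. Its edge set does not change when all weights are scaled. Given a pair of vertices, we may therefore assume that their distance is $d=\lceil768/\eps\rceil^k$. By Lemma~\ref{lem:fine}, $\err([0,d])\le768\,d^{1-1/k}\le\eps d$, and the corresponding walk has at most $4d$ edges.

For Part 2, apply Lemma~\ref{lem:hop} to the system of Lemma~\ref{lem:params} with $d=\lfloor2^{-24}/\eps\rfloor^k$.

For Part 3, the upper bound is Part 1 with $k=\lceil\log\log n\rceil$. The lower bound is Lemma~\ref{lem:hop} applied to the system with parameters~\eqref{eq:linear}.
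\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every integer $\kappa\ge4$, the optimal error of emulators and oracles of size $n^{1+1/\kappa+o(1)}$ is now known up to an absolute constant factor at all distances $6^k\le d\le n^{o(1)}$. For small fixed $\eps$, the optimal additive term and hopbound grow as $\kappa^{\log(1/\eps)\pm O(1)}$.

Three questions remain. First, our constants are far apart, and the lower bound says nothing for moderate values such as $\eps=1/2$. Is $\beta=O(\kappa)$ possible there? Second, at exponents within $2^{-\omega(k)}$ of the threshold $1+\frac1{2^k-1}$ our coefficient $\delta^{2/k}$ decays, and for small enough $\delta$ it falls below the $\Theta(1/k)$ of~\cite{ABP}. We do not know the truth in this narrow window. Third, our spanners depend on $\eps$. It is open whether a single subgraph of comparable size achieves error $O(d^{1-1/k})$ at all large distances with a coefficient independent of $k$.

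\end{document}
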